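\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{Mathematical analysis of plasmonic particles of arbitrary size:\\ optimal bounds on scattering and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a plasmonic resonance, a metallic particle scatters and absorbs a large amount of light per unit volume. We determine how large this amount can be for the full Maxwell equations in three dimensions, in the limit of small loss. The particle is randomly oriented, and its size, shape and number of components are unrestricted. There are three main results. (i) The polarization tensor obeys a sum rule which is the only constraint on the quasi-static absorption spectrum at relative permittivities below $-2$. (ii) At every size, the extinction of a particle is dominated by its own quasi-static spectrum. For permittivities below $-2$, this gives the exact set of attainable absorption and scattering enhancements, and the exact trade-off between the extinctions at several frequencies. Spherical shells are optimal. (iii) Away from the plasmonic resonances, the extinction per unit volume is bounded independently of the size and of the loss. The last two results rest on a singular value estimate for the outgoing Green operator which involves only the volume of the particle.
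\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35Q61, 78A45, 47B10, 49Q10.}

\noindent{\footnotesize Keywords: plasmonic resonance, Neumann-Poincar\'e operator, Maxwell equations, sum rules, scattering and absorption enhancements, optimal bounds.}

\tableofcontents

\section{Introduction}

Metallic particles serve as absorbers and scatterers of light in imaging, in photothermal therapy and in obscurants. They are usually suspended with random orientations, and the quantity of metal is limited. The natural figure of merit is then the cross-section per unit volume, averaged over the orientation. A basic question is how large it can be made, for a given metal, by a choice of geometry.

For infinitely small particles this is a question about the Neumann-Poincar\'e operator. Ammari, Millien, Ruiz and Zhang \cite{AMRZ} expressed the averaged extinction through the polarization tensor and bounded it by means of sum rules when the loss is small. They identified ellipses as optimal in two dimensions, but their three-dimensional bound for general shapes is not sharp. They also described the effect of size by an asymptotic expansion for small particles, which was extended to the Maxwell equations in \cite{ARYZ}. Closely related sum rule bounds are due to Miller et al.\ \cite{Miller14}. Kern, Miller and Milton \cite{KMM} later found a sharper quasi-static bound at a single frequency, which in the dilute limit is attained by spherical shells. Milton \cite[Problem 3]{Milton} has asked, for isotropic composites, which quasi-static spectra can occur in three dimensions. Bandwidth limitations for small particles are studied in \cite{CAF}.

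Much less is known when the size is free. Let $D$ be the particle, $\eps$ its relative permittivity and $k$ the wave number. Conservation of energy gives the bound $k|D|\,|\eps-1|^2/\Im\eps$ for the extinction, and one quarter of it for the scattering \cite{Miller16}. Refinements can be computed once a design region is prescribed \cite{MJVR,GSJC,Chao}. To our knowledge, it has remained open whether large particles, or large arrays of particles, can exceed the quasi-static optimum at leading order. This cannot be settled by perturbation, since retardation moves resonances by an amount of order one and creates new ones.

In this paper, we show that they cannot, and we find the optimal constants. Let $Q_m^{a}$, $Q_m^{s}$ and $Q_m^{ext}$ be the averaged absorption, scattering and extinction cross-sections. For fixed $\Re\eps<-2$ and $\Im\eps\to0$, we prove that
\begin{equation}\label{main}
\sup_D\frac{Q_m^{ext}}{k|D|}\sim\sup_D\frac{Q_m^{a}}{k|D|}\sim4\sup_D\frac{Q_m^{s}}{k|D|}\sim\frac{2\Re\eps+1}{3(\Re\eps+1)}\,\frac{|\eps-1|^2}{\Im\eps},
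\end{equation}
where $D$ runs over all bounded measurable sets of positive volume. In fact we determine all attainable pairs of absorption and scattering enhancements (Theorem \ref{thm-region}), and all attainable extinctions at a finite set of frequencies (Theorem \ref{thm-multi}). These results follow from two others. The first is a sum rule which characterizes the quasi-static spectra in the range $\eps<-2$ (Theorem \ref{thm-sum}). It solves the dilute version of Milton's problem in that range. The second compares the extinction of a particle of any size with its quasi-static spectrum (Theorem \ref{thm-dom}), and holds for every negative permittivity. We also obtain, for dielectrics, a bound in terms of the volume which stays finite as the loss vanishes (Theorem \ref{thm-off}).

The comparison rests on a count. Each incoming channel can deliver only a bounded power, so a large enhancement requires many more resonant modes than there are cubic wavelengths in $|D|$. We prove that retardation acts appreciably on only $O(k^3|D|)$ modes, however widely $D$ is spread. The bound on the power per channel is classical and was used for arbitrary objects in \cite{MJVR}. The count of modes uses Macaev's theorem on triangular truncation \cite{GK} and a splitting of Cwikel type \cite{Cwikel}. Schatten bounds of a different form for the outgoing resolvent are due to Frank and Sabin \cite{FS}. The quadratic forms behind our sum rule are those of the translation method \cite{Tartar,ACLM,KMM}, and its special case for a single resonance is the dilute, low-loss limit of the bound in \cite{KMM}.

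In section \ref{sec2} we formulate the scattering problem and introduce the spectral measure of a particle. Section \ref{sec3} contains the sum rule. In section \ref{sec4} we treat particles of arbitrary size at resonance, and in section \ref{sec5} away from resonance. The singular value estimate is proved in Appendix \ref{app}.

\section{Volume integral formulation for plasmonic resonances}\label{sec2}

\subsection{Problem formulation and some basic results}

By a particle we mean a bounded measurable set $D\subset\R^3$ with $|D|>0$. It need not be connected. It is non-magnetic, and its permittivity relative to the lossless background is $\eps$, with $\Im\eps>0$. We write
\[
\lambda=\frac{\eps+1}{2(\eps-1)}=t-i\eta,\qquad t\in\R,\qquad\eta=\frac{\Im\eps}{|\eps-1|^2}>0 .
\]
In the limit $\eta\to0$, negative permittivities correspond to $|t|<1/2$, and $\eps\le-2$ corresponds to $1/6\le t<1/2$.

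Throughout, $C$ denotes an absolute constant, which may change from line to line. Inner products are linear in the first argument. For an operator, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert-Schmidt and trace norms, and $s_1\ge s_2\ge\dots$ are the singular values. Functions on $D$ are extended by zero.

Let $\Sigma$ be the set of pairs $\alpha=(d,p)$ of orthogonal unit vectors, and let $\E$ be the average for the rotation invariant probability measure on $\Sigma$. The incident wave is $E^i_\alpha(x)=p\,e^{ikd\cdot x}$. The total field solves
\[
\nabla\times\nabla\times E_\alpha-k^2\big(1+(\eps-1)\chi_D\big)E_\alpha=0\quad\mbox{in }\R^3,
\]
and $E_\alpha-E_\alpha^i$ satisfies the Silver-M\"uller radiation condition. Let $P_\alpha=(\eps-1)\chi_DE_\alpha$ be the polarization. The scattered field is obtained from $P_\alpha$ by the Fourier multiplier
\[
\frac{k^2I-\xi\xi^T}{|\xi|^2-k^2-i0}=-\Pi(\xi)+\frac{k^2(I-\Pi(\xi))}{|\xi|^2-k^2-i0},\qquad\Pi(\xi)=\frac{\xi\xi^T}{|\xi|^2};
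\]
see \cite{Kirsch}. Let $\N_D$ and $\Rc_D^k$ be the compressions to $L^2(D)^3$ of the multipliers
\[
\frac12I-\Pi(\xi)\qquad\mbox{and}\qquad\frac{k^2(I-\Pi(\xi))}{|\xi|^2-k^2-i0},
\]
respectively. The scattering problem is equivalent to
\begin{equation}\label{LS}
(\lambda-\N_D-\Rc_D^k)[P_\alpha]=E^i_\alpha\quad\mbox{in }L^2(D)^3 .
\end{equation}
The operator $\N_D$ is self-adjoint, with $\|\N_D\|\le1/2$, and does not depend on $k$. All retardation effects are contained in $\Rc^k_D$. Proposition \ref{prop-sv} shows that this operator is compact and that
\begin{equation}\label{sv}
s_n(\Rc_D^k)\le C\Big(\frac{k^3|D|}{n}+\Big(\frac{k^3|D|}{n}\Big)^{2/3}\Big),\qquad n\ge1 .
\end{equation}

By the optical theorem, the cross-sections of a randomly oriented particle are
\[
Q_m^a=k\eta\,\E\|P_\alpha\|^2,\qquad Q_m^{ext}=k\,\E\,\Im(P_\alpha,E_\alpha^i),\qquad Q_m^s=Q_m^{ext}-Q_m^a .
\]
\begin{definition}
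The enhancement factors of $D$ are
\[
q^{a}=\frac{\eta Q_m^a}{k|D|},\qquad q^{s}=\frac{\eta Q_m^s}{k|D|},\qquad q^{ext}=\frac{\eta Q_m^{ext}}{k|D|}.
\]
\end{definition}
They depend on $D$ and $k$ only through the set $kD$. When one frequency is considered we therefore take $k=1$ in the proofs, and write $\N=\N_D$ and $\Rc=\Rc_D^1$.

Define $B:L^2(\Sigma)\to L^2(D)^3$ by $B[g]=\E[g(\alpha)E^i_\alpha]$, so that $\|B\|_2^2=|D|$. The next lemma collects the known consequences of energy conservation \cite{Miller16,MJVR}.

\begin{lem}\label{lem-energy}
Let $k=1$. Then $\Im\Rc=\frac1{2\pi}BB^*$, and $\lambda-\N-\Rc$ has an inverse of norm at most $1/\eta$. The operators
\[
X=(\lambda-\N-\Rc)^{-1}B,\qquad S=B^*X
\]
satisfy
\begin{equation}\label{qform}
q^a=\frac{\eta^2}{|D|}\|X\|_2^2,\qquad q^s=\frac{\eta}{2\pi|D|}\|S\|_2^2,\qquad q^{ext}=\frac{\eta}{|D|}\Im\Tr S,
\end{equation}
and
\begin{equation}\label{apriori}
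\|S\|\le2\pi,\qquad\|X\|^2\le\frac{\pi}{2\eta},\qquad q^a\le q^{ext}\le1 .
\end{equation}
\end{lem}
\begin{proof}
The imaginary part of the symbol of $\Rc$ is $\pi\delta(|\xi|^2-1)(I-\Pi(\xi))$. Hence $\Im\Rc$ has the kernel
\[
\frac1{16\pi^2}\int_{\mathbb S^2}(I-dd^T)e^{id\cdot(x-y)}\,d\sigma(d).
\]
The kernel of $BB^*$ is the same integral with the factor $1/(8\pi)$. In particular $\Im(\lambda-\N-\Rc)\le-\eta$, which gives the invertibility. Pairing the equation for $X[g]$ with $X[g]$, we find
\[
\Im(S[g],g)=\eta\|X[g]\|^2+\frac1{2\pi}\|S[g]\|^2 .
\]
The left-hand side is at most $\|S[g]\|\,\|g\|$, and the first two bounds in (\ref{apriori}) follow. Since $X[g]=\E[g(\alpha)P_\alpha]$, taking traces gives (\ref{qform}). Finally, $\|X\|_2\le\|B\|_2/\eta$, so that $q^{ext}\le1$.
\end{proof}

\subsection{The spectral measure of a particle}

We let $\N_D$ act column by column on the space $L^2(D)^{3\times3}$ of matrix fields. The constant field
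\[
v=\frac{I}{\sqrt{3|D|}}
\]
is a unit vector of this space.

\begin{definition}
The spectral measure $\rho_D$ is the probability measure on $[-\frac12,\frac12]$ such that $\int f\,d\rho_D=(f(\N_D)[v],v)$ for continuous $f$. We denote by $\mathfrak S$ the weak closure of the set of all the measures $\rho_D$.
\end{definition}

This measure is invariant under translations and dilations of $D$. To relate it to layer potentials, suppose that $D$ is Lipschitz, and let $\mathcal S_D$ and $\mathcal K_D^*$ be its single-layer potential and Neumann-Poincar\'e operator, normalized as in \cite{AMRZ}. The space $L^2(D)^3$ is the orthogonal sum of $\nabla H_0^1(D)$, of the divergence-free fields with zero normal trace, and of the gradients of harmonic functions. On the first two summands $\N_D$ equals $-\frac12$ and $\frac12$, respectively \cite{FP}. On the third,
\[
\N_D[\nabla u]=\nabla u',\qquad u'=\frac u2+\mathcal S_D\Big[\frac{\partial u}{\partial\nu}\Big],\qquad\frac{\partial u'}{\partial\nu}=\mathcal K_D^*\Big[\frac{\partial u}{\partial\nu}\Big].
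\]
It follows that the polarization tensor $M(\lambda,D)=\int_{\partial D}(\lambda-\mathcal K_D^*)^{-1}[\nu]\,x^T d\sigma$ satisfies
\begin{equation}\label{PT}
\frac{\Tr M(\lambda,D)}{3|D|}=\int\frac{d\rho_D(s)}{\lambda-s}.
\end{equation}
For smooth $D$, the measure $\rho_D$ thus puts at each Neumann-Poincar\'e eigenvalue a mass equal to its normalized oscillator strength.

The following function will give the optimal constants:
\begin{equation}\label{w}
w(t)=\frac{1+6t}{12t},\qquad t>0 .
\end{equation}
It decreases from $1$ to $2/3$ on $[\frac16,\frac12]$. For real $\eps$ and $t=\frac{\eps+1}{2(\eps-1)}$, it equals $\frac{2\eps+1}{3(\eps+1)}$.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(i)] The set $\mathfrak S$ is convex and compact.
\item[(ii)] For $\frac16\le t\le\frac12$, the measure $\rho^t=w(t)\delta_t+(1-w(t))\delta_{-t}$ belongs to $\mathfrak S$. If $t<\frac12$, it is the spectral measure of a spherical shell whose cavity occupies the fraction $f=(36t^2-1)/8$ of the outer ball.
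\item[(iii)] For fixed $D$ and $\lambda$, as $k\to0$, both $q^a$ and $q^{ext}$ converge to
\[
\int\frac{\eta^2}{(t-s)^2+\eta^2}\,d\rho_D(s).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $D=D_1\cup(D_2+y)$. The kernel of the multiplier $\Pi$ decays at infinity, so the coupling between the two pieces tends to zero in norm as $|y|\to\infty$. Hence $\rho_D$ tends to the average of $\rho_{D_1}$ and $\rho_{D_2}$ weighted by the volumes. Any weights can be obtained by dilating $D_2$. Compactness is clear.

(ii) By the classical formula for a coated sphere \cite[Section 5.4]{BH}, the left-hand side of (\ref{PT}) is
\[
\frac{3(\eps-1)(2\eps+1)}{(\eps+2)(2\eps+1)-2f(\eps-1)^2}=\frac{\lambda+1/6}{\lambda^2-(1+8f)/36}.
\]
Partial fractions give the claim. The case $t=\frac12$ is a limit.

(iii) By (\ref{sv}), $\|\Rc_D^k\|\to0$. Thus $P_\alpha\to(\lambda-\N_D)^{-1}[p]$ uniformly in $\alpha$, and it remains to use $\E[pp^T]=I/3$.
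\end{proof}

\begin{rmk}
Neither $\mathfrak S$ nor any supremum in this paper changes if $D$ is required to be smooth and diffeomorphic to a ball. Indeed, every particle is an $L^1$-limit of such domains contained in a fixed ball: take finitely many disjoint balls and join them along a tree of thin tubes. Under this convergence the operators in (\ref{LS}) converge strongly, and their inverses stay bounded. Hence the spectral measures and the enhancement factors converge.
\end{rmk}

\section{An optimal sum rule for the polarization tensor}\label{sec3}

In two dimensions the Neumann-Poincar\'e spectrum is symmetric about zero. In three dimensions we shall use instead an inequality for an anticommutator. For a complex $3\times3$ matrix $A$, let
\[
\tau A=(\Tr A)I-A^T,\qquad J=\frac23\Big(\tau-\frac12\Big),\qquad A^\circ=\frac13(\Tr A)I .
\]
The map $J$ is self-adjoint. It equals $1$ on multiples of $I$, $-1$ on symmetric trace-free matrices and $1/3$ on antisymmetric matrices. Applying it pointwise to a matrix field $F$, we have $\|J\|=1$ and
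\begin{equation}\label{Jlow}
(JF,F)\ge2\|F^\circ\|^2-\|F\|^2,\qquad\|F^\circ\|\ge|(F,v)| .
\end{equation}

\begin{lem}\label{lem-anti}
For every $F\in L^2(D)^{3\times3}$,
\begin{equation}\label{anti}
\Re(JF,\N_D[F])\le\frac16\|F\|^2 .
\end{equation}
Consequently, for every $t>0$,
\begin{equation}\label{quasi}
\|F^\circ\|^2\le w(t)\|F\|^2+\frac1{2t}\|F\|\,\|(\N_D-t)[F]\| .
\end{equation}
\end{lem}
\begin{proof}
Fix $\xi\ne0$ and write a matrix $A$ as $A_1+A_2$, with $A_1=\Pi(\xi)A$. Then $(\frac12I-\Pi(\xi))A=\frac12(A_2-A_1)$. Since $\tau$ is self-adjoint,
\[
\Re\Big(JA,\frac{A_2-A_1}2\Big)=\frac13\Big((\tau A_2,A_2)-\frac12|A_2|^2-(\tau A_1,A_1)+\frac12|A_1|^2\Big).
\]
After conjugation by a rotation we may assume that $\xi$ is parallel to $e_3$. Then $A_1$ consists of the last row of $A=(a_{ij})$, and $A_2$ of the first two rows. We find
\[
(\tau A_1,A_1)=0,\qquad(\tau A_2,A_2)=2\Re(a_{11}\bar a_{22}-a_{12}\bar a_{21})\le|A_2|^2 .
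\]
The previous expression is therefore at most $|A|^2/6$. Since $JF$ is supported in $D$, Plancherel's theorem gives (\ref{anti}). Hence
\[
t(JF,F)\le\frac16\|F\|^2+\|F\|\,\|(\N_D-t)[F]\|,
\]
and (\ref{quasi}) follows from (\ref{Jlow}).
\end{proof}

We can now describe all the spectra that occur below the resonance frequency of the sphere.

\begin{thm}\label{thm-sum}
Every $\rho\in\mathfrak S$ satisfies the sum rule
\begin{equation}\label{sumrule}
\int_{(0,\frac12]}\frac{12s}{1+6s}\,d\rho(s)\le1 .
\end{equation}
Moreover, a positive measure $\rho_0$ on $(\frac16,\frac12]$ is the restriction of an element of $\mathfrak S$ if and only if
\[
\int\frac{12s}{1+6s}\,d\rho_0(s)\le1 .
\]
\end{thm}
\begin{proof}
The integrand in (\ref{sumrule}), extended by zero to $s\le0$, is continuous. So it suffices to consider $\rho=\rho_D$. Fix $b>0$, and let $F$ belong to the spectral subspace of $\N=\N_D$ for $[b,\frac12]$. The field $F_r=e^{-r\N}[F]$ decays exponentially as $r\to\infty$. By (\ref{anti}),
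\[
-\frac d{dr}(JF_r,F_r)=2\Re(JF_r,\N[F_r])\le\frac13\|F_r\|^2 .
\]
Integration over $r>0$ gives $(JF,F)\le\frac16(\N^{-1}[F],F)$. With (\ref{Jlow}), this yields
\[
|(F,v)|^2\le(w(\N)[F],F).
\]
Choose $F=g(\N)[v]$, where $g=1/w$ on $[b,\frac12]$ and $g=0$ elsewhere. The inequality becomes $(\int g\,d\rho_D)^2\le\int g\,d\rho_D$. Letting $b\to0$ proves (\ref{sumrule}), and with it the necessity of the condition on $\rho_0$.

Conversely, suppose that $\kappa=\int d\rho_0/w\le1$. By Lemma \ref{lem-basic} (i) and (ii), the measure
\[
\int\rho^s\,\frac{d\rho_0(s)}{w(s)}+(1-\kappa)\rho^{1/6}
\]
belongs to $\mathfrak S$. Its restriction to $(\frac16,\frac12]$ is $\rho_0$.
\end{proof}

\section{Scattering and absorption enhancements at arbitrary size}\label{sec4}

\subsection{Reduction to the quasi-static operator}

From the solutions of the Maxwell equations we construct an approximate eigenfunction of $\N_D$, with an error that is uniform in $D$ and $k$.

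\begin{prop}\label{prop-key}
Let $|t|\le\frac12$ and $0<\eta\le1$. For every particle $D$ and every $k>0$, the matrix field
\begin{equation}\label{defF}
F(x)=\frac{\sqrt3\,\eta}{\sqrt{|D|}}\;\E\Big[P_\alpha(x)\,\overline{E^i_\alpha(x)}^{\,T}\Big]
\end{equation}
satisfies
\begin{equation}\label{key}
\Im(F,v)=q^{ext},\qquad\|F\|^2\le q^a,\qquad\|(\N_D-t)[F]\|\le C\eta^{1/3}.
\end{equation}
\end{prop}
\begin{proof}
Take $k=1$. The first identity follows from the definitions. For each $x$, the three components of $\sqrt3E^i_\alpha(x)$ are orthonormal in $L^2(\Sigma)$. By Bessel's inequality, every family of vector fields $f_\alpha$ satisfies
\begin{equation}\label{bessel}
\Big\|\sqrt3\,\E\big[f_\alpha\overline{E^i_\alpha}^{\,T}\big]\Big\|^2\le\E\|f_\alpha\|^2 .
\end{equation}
Taking $f_\alpha=P_\alpha$ gives $\|F\|^2\le q^a$. We prove the last bound in two steps.

\emph{Step 1: the retardation.} We claim that
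\begin{equation}\label{step1}
\E\|(\N-t)[P_\alpha]\|^2=\|(\N-t)X\|_2^2\le\frac{C|D|}{\eta}.
\end{equation}
Let $n$ be the integer part of $|D|$. Let $Z$ be the orthogonal projection onto the first $n$ left singular vectors of $\Rc$, with $Z=0$ if $n=0$. By (\ref{sv}),
\[
\|(Id-Z)\Rc\|_2^2=\sum_{j>n}s_j(\Rc)^2\le C\sum_{j>|D|}\Big(\frac{|D|}j\Big)^{4/3}\le C|D| .
\]
The equation for $X$ reads $(\lambda-\N)X=B+\Rc X$. We use its left-hand side on the range of $Z$ and its right-hand side on the complement:
\[
(\lambda-\N)X=Z(\lambda-\N)X+(Id-Z)B+(Id-Z)\Rc X .
\]
Since $\|\lambda-\N\|\le2$, the bound on $\|X\|$ in (\ref{apriori}) gives
\[
\|(\lambda-\N)X\|_2\le2\sqrt n\,\|X\|+\sqrt{|D|}+C\sqrt{|D|}\,\|X\|\le C\sqrt{|D|/\eta}.
\]
As $\eta\|X\|_2\le\sqrt{|D|}$, this proves (\ref{step1}).

\emph{Step 2: the phase of the incident wave.} Set
\[
h_\alpha=e^{id\cdot x}\N[e^{-id\cdot x}P_\alpha]-\N[P_\alpha].
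\]
Then $(\N-t)[F]$ is given by (\ref{defF}) with $P_\alpha$ replaced by $(\N-t)[P_\alpha]+h_\alpha$. The field $h_\alpha$ is the restriction to $D$ of the multiplier $\Pi(\xi)-\Pi(\xi-d)$ applied to $P_\alpha$. The norm of this matrix is the sine of the angle between $\xi$ and $\xi-d$, which is at most $1/|\xi|$.

Fix $\Lambda>0$. The multiplier $|\xi|^{-1}\chi_{\{|\xi|\le\Lambda\}}$, acting on $L^2(D)^3$, has squared Hilbert-Schmidt norm $C\Lambda|D|$. The multiplier $|\xi|^{-1}\chi_{\{|\xi|>\Lambda\}}$ has operator norm $1/\Lambda$. Therefore
\[
\E\|h_\alpha\|^2\le C\Lambda|D|\,\|X\|^2+\frac{\|X\|_2^2}{\Lambda^2}\le C|D|\Big(\frac\Lambda\eta+\frac1{\Lambda^2\eta^2}\Big).
\]
We choose $\Lambda=\eta^{-1/3}$. By (\ref{bessel}) and (\ref{step1}),
\[
\|(\N-t)[F]\|^2\le\frac{C\eta^2}{|D|}\Big(\frac{|D|}\eta+\frac{|D|}{\eta^{4/3}}\Big)\le C\eta^{2/3}.\qedhere
\]
\end{proof}

The following theorem compares a particle of any size with its infinitely small copy.

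\begin{thm}\label{thm-dom}
Let $|t|\le\frac12$ and $0<\eta\le1$. For every particle $D$, every $k>0$ and every $\delta>0$,
\begin{equation}\label{dom}
q^{ext}\le\rho_D\big([t-\delta,t+\delta]\big)+C\,\frac{\eta^{1/3}}{\delta}.
\end{equation}
\end{thm}
\begin{proof}
Write $v=v'+v''$, where $v'$ is the spectral projection of $v$ for $[t-\delta,t+\delta]$. Then $\|v'\|^2=\rho_D([t-\delta,t+\delta])$ and $\|(\N_D-t)^{-1}[v'']\|\le1/\delta$. By (\ref{key}),
\[
q^{ext}\le\|F\|\,\|v'\|+C\frac{\eta^{1/3}}\delta\le\frac12q^{ext}+\frac12\|v'\|^2+C\frac{\eta^{1/3}}\delta .\qedhere
\]
\end{proof}

\subsection{Optimal bounds at one frequency}

We come to the main result of this section, which contains (\ref{main}).

\begin{thm}\label{thm-region}
\begin{enumerate}
\item[(i)] Let $\frac16\le t\le\frac12$ and $0<\eta\le1$. For every particle $D$ and every $k>0$,
\begin{equation}\label{region}
(q^a+q^s)^2\le w(t)\,q^a+C\eta^{1/3}.
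\end{equation}
Moreover,
\begin{equation}\label{sups}
w(t)\le\sup_Dq^a\le\sup_Dq^{ext}\le w(t)+C\eta^{1/3},\qquad\sup_Dq^s\le\frac{w(t)}4+C\eta^{1/3}.
\end{equation}
\item[(ii)] Let $\eta\to0$ and $t\to t_*\in(\frac16,\frac12)$. The possible limits of $(q^a,q^s)$, along arbitrary families of particles, form exactly the set
\begin{equation}\label{set}
\big\{(a,b):\ a\ge0,\ b\ge0,\ (a+b)^2\le w(t_*)\,a\big\}.
\end{equation}
Every point of this set is a limit for a family of single spherical shells. In particular, $\sup_Dq^s\to w(t_*)/4$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Inserting (\ref{key}) into (\ref{quasi}), we obtain
\begin{equation}\label{Fcirc}
\|F^\circ\|^2\le w(t)\,q^a+C\eta^{1/3}.
\end{equation}
Since $q^{ext}\le\|F^\circ\|$, this gives (\ref{region}). The upper bound on $q^{ext}$ follows from $q^a\le q^{ext}$ and $w(t)\ge2/3$. Next,
\[
q^s\le q^{ext}-\frac{(q^{ext})^2}{w(t)}+C\eta^{1/3}\le\frac{w(t)}4+C\eta^{1/3}.
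\]
The lower bound in (\ref{sups}) follows from Lemma \ref{lem-basic} (ii) and (iii).

(ii) By (i), all limits belong to (\ref{set}). By a diagonal argument, it suffices to attain the points with $a,b>0$. Write $w_*=w(t_*)$. Such a point has the form
\begin{equation}\label{param}
(a,b)=\frac{w_*\,(1,\beta)}{\gamma^2+(1+\beta)^2},\qquad\beta>0,\quad\gamma\ge0 .
\end{equation}

\emph{Choice of the shell.} Take $k=1$. Let $D$ be the shell centered at the origin with outer radius $r$ and spectral measure $\rho^{t_0}$, where $t_0$ is close to $t_*$. Let $\mathcal V\subset L^2(D)^3$ be the isotypic component of the standard representation of $O(3)$. It contains the constant fields, and it is invariant under $\N$ and under the self-adjoint operator $H=\N+\Re\Rc$.

The harmonic gradients in $\mathcal V$ are spanned by the six fields $\nabla x_j$ and $\nabla(x_j/|x|^3)$. By Lemma \ref{lem-basic} (ii), the spectrum of $\N$ on $\mathcal V$ therefore consists of $\pm\frac12$ and of two triple eigenvalues $\pm t_0$. The projection of a constant unit vector onto the eigenspace of $t_0$ has squared norm $w(t_0)|D|$.

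By (\ref{sv}), $\|H-\N\|\le Cr^2$ for small $r$. Hence the restriction of $H$ to $\mathcal V$ has exactly one spectral point in a fixed neighborhood of $t_*$. It is an eigenvalue $\widetilde t=t_0+O(r^2)$, which remains triple by symmetry, and its eigenprojection is within $O(r^2)$ of the unperturbed one. For fixed $r$, the operator $H$, extended by zero to the cavity, is strongly continuous in $t_0$. Under strong convergence, each spectral point of the limit is a limit of spectral points. Thus $\widetilde t$ is continuous in $t_0$.

We choose $r$ so that the shell with $t_0=t_*$ has volume $6\pi\beta\eta/w_*$. By the intermediate value theorem, we can then choose $t_0=t_*+o(1)$ such that $\widetilde t=t-\gamma\eta$. We have
\[
r\to0,\qquad\frac{|D|}{\eta}\to\frac{6\pi\beta}{w_*},\qquad\lambda-\widetilde t=\eta(\gamma-i).
\]

\emph{The cross-sections.} Let $B_0$ be defined like $B$, with $E_\alpha^i$ replaced by $p$. Then
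\[
\|B-B_0\|_2\le r\sqrt{|D|},\qquad\|BB^*-B_0B_0^*\|\le2r|D|=o(\eta).
\]
Recall that $X=(\lambda-H-\frac i{2\pi}BB^*)^{-1}B$. This inverse has norm at most $1/\eta$, and so does the one with $B_0$ in place of $B$. Replacing $B$ by $B_0$ everywhere thus changes $X$ by $o(\sqrt{|D|}/\eta)$ in the Hilbert-Schmidt norm. It changes $q^a$, $q^{ext}$ and their difference $q^s$ by $o(1)$.

After this replacement, $S=S_0(Id+\frac i{2\pi}S)$, where $S_0=B_0^*(\lambda-H)^{-1}B_0$. By symmetry, $S_0$ is a scalar $z_0$ times a projection of rank three. For any unit vector $p$,
\[
z_0=\frac13\big((\lambda-H)^{-1}[p],p\big)=\frac{|D|}3\Big(\frac{w_*+o(1)}{\eta(\gamma-i)}+O(1)\Big)\longrightarrow\frac{2\pi\beta}{\gamma-i}.
\]
Hence $S$ is the same projection multiplied by
\[
\frac{z_0}{1-iz_0/(2\pi)}\longrightarrow\frac{2\pi\beta}{\gamma-i(1+\beta)}.
\]
Formulas (\ref{qform}) now show that $q^s\to b$ and $q^{ext}\to a+b$, with $(a,b)$ as in (\ref{param}). The choice $\beta=1$, $\gamma=0$ gives $b=w_*/4$.
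\end{proof}

The best scatterer found above has volume asymptotic to $6\pi\eta/(w_*k^3)$. The next result shows that nearly all the metal in a nearly optimal absorber must be at least as dilute, up to a constant factor.

\begin{cor}\label{cor-dilute}
Let $\frac16\le t\le\frac12$, $0<\eta\le1$ and $0<\theta\le1$. Partition $\R^3$ into cubes of side $1/k$. Let $D_\theta$ be the part of $D$ lying in those cubes in which $D$ has volume fraction at most $\theta$. Then
\[
q^{ext}\le w(t)\frac{|D_\theta|}{|D|}+C\Big(\eta^{1/3}+\sqrt{\frac\eta\theta}\Big).
\]
\end{cor}
\begin{proof}
Take $k=1$, and let $Y$ be one of the cubes. Expand $e^{id\cdot x}$ in its Taylor series at the center of $Y$. The term with multi-index $\ell$ contributes to $\chi_YB$ an operator of rank at most three and of Hilbert-Schmidt norm at most $|D\cap Y|^{1/2}/\ell!$. Thus $\|\chi_YB\|_1\le C|D\cap Y|^{1/2}$. Summing over the cubes with $|D\cap Y|>\theta$ gives $\|\chi_{D\setminus D_\theta}B\|_1\le C|D|/\sqrt\theta$. By (\ref{apriori}),
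\[
|(F,\chi_{D\setminus D_\theta}v)|=\frac\eta{|D|}\,\big|\Tr(B^*\chi_{D\setminus D_\theta}X)\big|\le C\sqrt{\eta/\theta}.
\]
On the other hand, by (\ref{Fcirc}),
\[
|(F,\chi_{D_\theta}v)|\le\sqrt{\frac{|D_\theta|}{|D|}}\,\|F^\circ\|\le\frac{w(t)|D_\theta|}{2|D|}+\frac{q^{ext}}2+C\eta^{1/3}.
\]
Adding the two estimates gives the result.
\end{proof}

\subsection{Optimal bounds at several frequencies}

We now require one particle to perform well at $N$ frequencies. Fix wave numbers $k_j>0$, distinct numbers $t_j\in[-\frac12,\frac12]$ and constants $c_j>0$, for $j=1,\dots,N$. We denote by $q_j^a(D)$ and $q_j^{ext}(D)$ the enhancement factors for $k=k_j$ and $\lambda=t_j-ic_j\eta$.

\begin{thm}\label{thm-multi}
For $a_1,\dots,a_N\ge0$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] there are particles $D_\eta$ with $\liminf_{\eta\to0}q_j^{a}(D_\eta)\ge a_j$ for all $j$;
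\item[(ii)] there are particles $D_\eta$ with $\liminf_{\eta\to0}q_j^{ext}(D_\eta)\ge a_j$ for all $j$;
\item[(iii)] there is $\rho\in\mathfrak S$ with $\rho(\{t_j\})\ge a_j$ for all $j$.
\end{enumerate}
If $t_j\ge\frac16$ for all $j$, they are also equivalent to
\begin{equation}\label{simplex}
\sum_{j=1}^N\frac{a_j}{w(t_j)}\le1 .
\end{equation}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Along a sequence $\eta\to0$, the measures $\rho_{D_\eta}$ converge to some $\rho\in\mathfrak S$. For fixed $\delta>0$, Theorem \ref{thm-dom} gives
\[
a_j\le\limsup\rho_{D_\eta}([t_j-\delta,t_j+\delta])\le\rho([t_j-\delta,t_j+\delta]).
\]
Letting $\delta\to0$ yields (iii).

Assume (iii) and fix $\eta$. The functions $g_j(s)=(c_j\eta)^2/((t_j-s)^2+(c_j\eta)^2)$ are continuous and positive, and $g_j(t_j)=1$. So there is a particle $D$ with $\int g_j\,d\rho_D>a_j-\eta$ for all $j$. By Lemma \ref{lem-basic} (iii), a sufficiently small copy $D_\eta$ of $D$ satisfies $q_j^a(D_\eta)>a_j-\eta$ for all $j$. This proves (i).

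Finally, let all $t_j\ge\frac16$. Then (iii) implies (\ref{simplex}) by the sum rule (\ref{sumrule}). Conversely, if (\ref{simplex}) holds, then (iii) is satisfied by a convex combination of the measures $\rho^{t_j}$ in which the weight of $\rho^{t_j}$ is at least $a_j/w(t_j)$.
\end{proof}

\section{Bounds away from the plasmonic resonances}\label{sec5}

Large dielectric bodies have resonances of arbitrarily high quality, and the bound $q^{ext}\le1$ says nothing about them as the loss vanishes. The estimate (\ref{sv}) shows that these resonances are too few to make the extinction per unit volume large.

\begin{thm}\label{thm-off}
Let $\Im\eps>0$, and let $\delta$ be the distance from $\lambda$ to the spectrum of $\N_D$. For every particle $D$ and every $k>0$,
\begin{equation}\label{off}
Q_m^{ext}\le Ck|D|\big(\delta^{-1}+\delta^{-3/2}\big).
\end{equation}
In particular, if $\Re\eps\ge1$, then
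\begin{equation}\label{diel}
Q_m^{ext}\le Ck|D|\big(|\eps-1|+|\eps-1|^{3/2}\big).
\end{equation}
\end{thm}
\begin{proof}
Take $k=1$. By (\ref{sv}), we can write $\Rc=\Rc'+\Rc''$, where $\|\Rc''\|\le\delta/2$ and $\Rc'$ has rank
\[
n\le C|D|(\delta^{-1}+\delta^{-3/2}).
\]
The operator $A=\lambda-\N-\Rc''$ has an inverse of norm at most $2/\delta$, and
\[
S=B^*A^{-1}B+B^*A^{-1}\Rc'X .
\]
The first term has trace norm at most $2|D|/\delta$, and the second has rank at most $n$. Hence $s_{n+j}(S)\le s_j(B^*A^{-1}B)$ for $j\ge1$. The first $n$ singular values of $S$ are at most $2\pi$ by (\ref{apriori}). Therefore
\[
Q_m^{ext}\le\|S\|_1\le2\pi n+2|D|/\delta,
\]
which is (\ref{off}). If $\Re\eps\ge1$, then $\lambda-\frac12=1/(\eps-1)$ has non-negative real part, and so $\delta\ge1/|\eps-1|$.
\end{proof}

\begin{rmk}
The power $3/2$ in (\ref{diel}) cannot be lowered. Consider a lossless ball of radius $r$ and index $n=\sqrt\eps\ge2$, and let $x=kr$. Its magnetic dipole Mie coefficient \cite[Chapter 4]{BH} equals one when
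\[
nx\,\frac{\psi'(nx)}{\psi(nx)}=x\,\frac{\phi'(x)}{\phi(x)},\qquad\psi(x)=\frac{\sin x}x-\cos x,\qquad\phi(x)=\frac{\cos x}x+\sin x .
\]
As $nx$ increases from $0$ to the first positive zero of $\psi$, which is less than $4.5$, the left-hand side goes from $2$ to $-\infty$. The right-hand side starts at $-1$ and remains bounded. So there is a solution with $kr<4.5/n$. For this radius,
\[
Q_m^{ext}\ge\frac{6\pi}{k^2}>\frac{k|D|\,\eps^{3/2}}{21},
\]
and the inequality between the outer terms persists under a sufficiently small loss.
\end{rmk}

\section{Concluding remarks}

For a metal with small loss, no increase in size and no arrangement of particles improves at leading order on the averaged extinction per unit volume of the best quasi-static design. When $\Re\eps<-2$, we have found the optimal absorption and scattering enhancements, and both are reached by spherical shells.

Several questions are not answered here. For $-2<\Re\eps<0$, Theorem \ref{thm-multi} reduces the problem to the set $\mathfrak S$, but we have not computed the optimum. The constant $C$ is not made explicit, and we do not expect the rate $\eta^{1/3}$ to be sharp. Finally, Theorem \ref{thm-sum} covers continuous spectra only in the quasi-static limit. At arbitrary size we have treated finitely many frequencies.

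\appendix
\section{Singular values of the retarded operator}\label{app}

In this appendix we prove (\ref{sv}). The first lemma is a case of Macaev's weak type theorem for Volterra operators \cite{GK}. We include a short proof.

\begin{lem}\label{lem-volterra}
Let $\mathfrak h$ be a separable Hilbert space. Let $\Phi(x):\mathfrak h\to\mathbb C^3$ be linear maps, measurable in $x\in D$, with $a=\int_D\|\Phi(x)\|_2^2\,dx<\infty$. Then the operator
\[
V[f](x)=\int_{D\cap\{y_3<x_3\}}\Phi(x)\Phi(y)^*f(y)\,dy
\]
on $L^2(D)^3$ satisfies $s_n(V)\le4a/n$ for all $n\ge1$.
\end{lem}
\begin{proof}
The operator $V$ is Hilbert-Schmidt. For $f\in L^2(D)^3$, set
\[
g(z)=\int_{D\cap\{y_3<z\}}\Phi(y)^*f(y)\,dy\in\mathfrak h,
\]
so that $V[f](x)=\Phi(x)g(x_3)$. Splitting the double integral for $\|g(z)\|^2$ according to the order of $x_3$ and $y_3$, we get
\[
\|g(z)\|^2=2\Re\int_{D\cap\{x_3<z\}}V[f]\cdot\bar f\,dx\le2\|V[f]\|\,\|f\| .
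\]
Write $s_j=s_j(V)$, and let $n\ge0$. If $f$ is orthogonal to the first $n$ right singular vectors, then $\|g(z)\|^2\le2s_{n+1}\|f\|^2$ for all $z$. On this subspace, the functional $f\mapsto V[f]_l(x)$ therefore has squared norm at most $2s_{n+1}\|\Phi(x)^*e_l\|^2$. Summing over $l$ and integrating over $x$ gives
\[
T_n:=\sum_{j>n}s_j^2\le2a\,s_{n+1}.
\]
Since $s_{n+1}^2=T_n-T_{n+1}$, we have $T_n^2\le4a^2(T_n-T_{n+1})$. Thus $T_0\le4a^2$ and, as long as $T_{n+1}>0$,
\[
\frac1{T_{n+1}}-\frac1{T_n}\ge\frac1{4a^2}.
\]
It follows that $T_n\le4a^2/(n+1)$. Finally, $\frac n2s_n^2\le T_{\lfloor n/2\rfloor}\le8a^2/n$.
\end{proof}

\begin{prop}\label{prop-sv}
The estimate (\ref{sv}) holds for every particle $D$ and every $k>0$.
\end{prop}
\begin{proof}
By scaling we may take $k=1$. Every point of the unit sphere has a coordinate of modulus at least $1/\sqrt3$. So there are six non-negative functions $\varphi_{j,\pm}\in C_c^\infty(\R^3)$ whose sum is one near the sphere, with $\varphi_{j,\pm}$ supported in
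\[
\{\pm\xi_j>1/4,\ |\xi'|<9/10\}.
\]
Here $\xi'$ denotes the two coordinates other than $\xi_j$.

\emph{The singular part.} Consider $\varphi=\varphi_{3,+}$; the five other pieces are obtained by permutations and reflections. For $|\xi'|<9/10$, set
\[
\zeta=\sqrt{1-|\xi'|^2},\qquad\Psi(\xi)=\frac{\varphi(\xi)(I-\Pi(\xi))}{\xi_3+\zeta}.
\]
Extended by zero, $\Psi$ is smooth, compactly supported and positive semidefinite. Since $|\xi|^2-1=(\xi_3-\zeta)(\xi_3+\zeta)$,
\begin{equation}\label{split}
\frac{\varphi(\xi)(I-\Pi(\xi))}{|\xi|^2-1-i0}=\frac{\Psi(\xi',\zeta)}{\xi_3-\zeta-i0}+\frac{\Psi(\xi)-\Psi(\xi',\zeta)}{\xi_3-\zeta}.
\end{equation}
The first term on the right is the symbol of the operator with kernel
\[
\frac{i}{4\pi^2}\,\chi_{\{y_3<x_3\}}\int e^{i(\xi',\zeta)\cdot(x-y)}\,\Psi(\xi',\zeta)\,d\xi' .
\]
Its compression to $D$ is $iV$, with $V$ as in Lemma \ref{lem-volterra}, $\mathfrak h=L^2(\{|\xi'|<9/10\})^3$ and
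\[
\Phi(x)h=\frac1{2\pi}\int e^{i(\xi',\zeta)\cdot x}\,\Psi(\xi',\zeta)^{1/2}h(\xi')\,d\xi' .
\]
Here $a\le C|D|$, and so $s_n(V)\le C|D|/n$.

\emph{The remainder.} The second term on the right of (\ref{split}) is supported in $\{|\xi'|\le9/10\}$ and is bounded by $C/(1+|\xi_3|)$. The part of the symbol of $\Rc$ that is cut off by $1-\sum\varphi_{j,\pm}$ is bounded by $C/(1+|\xi|^2)$. Hence $\Rc$ is the sum of six operators of the type just treated and of the compression $\Rc_0$ of a multiplier $m$ such that
\[
|\{\xi:\ |m(\xi)|>u\}|\le Cu^{-3/2}\quad\mbox{for all }u>0 .
\]
In particular, $\int_{\{|m|>u\}}|m|\,d\xi\le Cu^{-1/2}$.

The compression to $D$ of an integrable multiplier $g$ has trace norm at most $C|D|\int|g|\,d\xi$, because it is an integral over $\xi$ of operators of rank at most three. Splitting $m$ at the level $u$, we obtain
\[
s_n(\Rc_0)\le\frac{C|D|}{n\sqrt u}+u .
\]
The choice $u=(|D|/n)^{2/3}$ gives $s_n(\Rc_0)\le C(|D|/n)^{2/3}$. Finally, the singular value of index $7n-6$ of a sum of seven compact operators is at most the sum of their singular values of index $n$. This proves (\ref{sv}).
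\end{proof}

\end{document}
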